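# An exact criterion for the asymptotic stability of axial heteroclinic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podvigina, Castro and Labouriau gave sufficient conditions for the asymptotic stability of ac-networks: clean heteroclinic networks with at most one node per coordinate axis and unstable manifolds of dimension at most two. We give a necessary and sufficient condition and remove the restriction on dimension. Outside a resonant set of codimension one, such a network is asymptotically stable if and only if no principal submatrix of its eigenvalue matrix has an entrywise nonnegative inverse. Robust asymptotic stability is characterised with no exceptional set. As applications, we find the exact stability region of the Rock–Paper–Scissors–Lizard–Spock network and prove that deciding robust stability of an ac-network is coNP-complete.

## 1. Setting and previous results

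We study
$$\dot x_i=F_i(x)=x_if_i(x),\qquad x\in\mathbb R^n_+,\tag{1}$$
where $F$ is a $C^1$ vector field on $\mathbb R^n$ with $F_i=0$ on $\{x_i=0\}$. This includes $\mathbb Z_2^n$-equivariant systems and Lotka–Volterra systems. The function
$$f_i(x)=\int_0^1\partial_iF_i(x_1,\dots,sx_i,\dots,x_n)\,ds$$
is continuous, and it changes uniformly little under $C^1$-small changes of $F$. Our questions are local near a compact set, so we cut off all vector fields outside a fixed large ball. The flow is denoted by $\phi_t$. Neighbourhoods, boundaries and unstable manifolds are taken relative to $\mathbb R^n_+$.

Inequalities between vectors or matrices are entrywise, and distances use the maximum norm. We write $\operatorname{supp}x=\{i:x_i\ne0\}$, $\mathbb R^S_+=\{x\ge0:\operatorname{supp}x\subset S\}$ and $Y_S=Y\cap\mathbb R^S_+$. Supports are constant along orbits.

If $\xi$ is an equilibrium and $i\notin\operatorname{supp}\xi$, then $f_i(\xi)$ is an eigenvalue of $DF(\xi)$. So at a hyperbolic equilibrium, $f_i(\xi)=0$ exactly when $i\in\operatorname{supp}\xi$.

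**Definition.** A *clean network* is a compact set of the form $Y=\bigcup_{\xi\in E}W^u(\xi)$, where $E$ is a finite set of hyperbolic equilibria, called nodes.

- It is *axial* if $E=\{\xi_j:j\in V\}$, where $V\subset\{1,\dots,n\}$ and $\operatorname{supp}\xi_j=\{j\}$.
- It is *robustly stable* if, for every $\tilde F$ of the form (1) that is $C^1$-close to $F$, the union $\tilde Y$ of the unstable manifolds of the continued nodes is compact and asymptotically stable.

A compact heteroclinic network that is not clean cannot be asymptotically stable [10, Theorem 2.8], so assuming cleanness loses nothing. An *ac-network* [10] is a robust heteroclinic network of a $\mathbb Z_2^n$-equivariant system that is axial and clean, with $\dim W^u(\xi_j)\le2$. We use Field's notion of cleanness, which concerns only the nodes. The wording in [10, Definition 2.7] implies it.

The *eigenvalue matrix* of an axial network is
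$$A=(A_{ij})_{i,j\in V},\qquad A_{ij}=f_i(\xi_j).$$
In the notation of [10], $A_{ij}=\lambda_{ji}$ for $i\neq j$. The diagonal of $A$ is zero and its other entries are nonzero. The *graph* of $A$ has an edge $j\to i$ when $A_{ij}>0$. We write $A_S$ for the principal submatrix indexed by a nonempty set $S\subset V$.

The best previous results known to me are the following.

- **Single cycles.** Sharp criteria are known for large classes of cycles, by Hofbauer [6], Krupa and Melbourne [8] and Podvigina [9]. Individual low-dimensional networks have also been analysed, for example by Brannath [2].
- **Average Lyapunov functions.** Hofbauer [6] gave separate sufficient tests for repulsion and attraction in terms of the eigenvalue matrix. The attraction test presupposes asymptotic stability within the boundary of the state space.
- **Dissipative nodes.** Afraimovich, Moses and Young [1] treat Lotka–Volterra networks with edges $j\to j+1,j+2$. They prove stability when, at every node, each stable eigenvalue exceeds each unstable one in modulus.
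- **General ac-networks.** Podvigina, Castro and Labouriau [10, Theorem 4.17, Corollary 4.18, Theorem 4.19] prove stability when products of local exponents along cycles or closed walks exceed one. They note that these conditions are not sharp, and that for some graphs they can never hold [10, Remark 4.20, §6].
- **Rock–Paper–Scissors–Lizard–Spock.** For system (3) below, the known sufficient condition is $\min(c_A,c_B)>\max(e_A,e_B)$; see [1, 3, 11]. In [3] it is proved for $e_B<e_A\le1$. Postlethwaite and Rucklidge [11] observed attraction well outside this region.

## 2. New results

Call $S\subset V$ *critical* if $|S|\ge2$ and $A_Sw\ge0$ for some $w>0$. Consider two mutually exclusive conditions:

**(St)** There is no critical set.

**(Un)** $A_Sw>0$ for some $S\subset V$ and some $w>0$.

Call $A$ *resonant* if $A_Sw=0$ for some $S$ with $|S|\ge2$ and some $w>0$. Resonant matrices lie in the finitely many proper hypersurfaces $\det A_S=0$, $|S|\ge2$.

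**Theorem 1.** *Let $Y$ be an axial clean network, with unstable manifolds of any dimension.*

*(a) $Y$ is robustly stable if and only if (St) holds. In particular, (St) implies asymptotic stability.*

*(b) If (Un) holds, then $Y$ is not Lyapunov stable.*

*(c) If $A$ is not resonant, then (St) or (Un) holds, and the following are equivalent:*

1. *$Y$ is Lyapunov stable.*
2. *$Y$ is asymptotically stable.*
3. *No principal submatrix $A_S$ has an entrywise nonnegative inverse.*
4. *None of the linear systems $A_Sw=\mathbf 1$ has a positive solution.*

No linearisation is assumed, and the sizes of the radial eigenvalues play no role. The resonant case has to be excluded from (c), since there the eigenvalues need not determine stability (see the end of Section 5).

For an edge $j\to k$, let $e_{jk}=A_{kj}$ be the expansion rate at its start and $c_{jk}=-A_{jk}$ the contraction rate at its end.

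**Corollary 2.** *An axial clean network is robustly stable if $\prod c_{jk}>\prod e_{jk}$ along every directed cycle of its graph.*

This contains the eigenvalue condition of [1]. It also applies to the graphs that the theorems of [10] cannot reach.

**Corollary 3.** *Let $f_i=r_i-\sum_jb_{ij}x_j$ with all $r_i,b_{ij}>0$, and let $Y$ be an axial clean network. Put $H(x)=\sum_jb_{jj}x_j/r_j$, so that $H=1$ at the nodes. Then $Y$ is robustly stable if and only if $H(x)<1$ at every equilibrium $x$ whose support lies in $V$ and has at least two elements.*

The next two results concern the model system
$$\dot x_i=x_i\Big(1-\sum_jx_j+(Ax)_i\Big).\tag{2}$$
Its nodes are the unit vectors and its eigenvalue matrix is $A$. The substitution $x_i=\zeta_i^2$ turns it into a cubic $\mathbb Z_2^n$-equivariant system. The Rock–Paper–Scissors–Lizard–Spock system of [11] is the case
$$(Ax)_i=-c_Ax_{i+1}+e_Bx_{i+2}-c_Bx_{i+3}+e_Ax_{i+4},\qquad i\in\mathbb Z/5.\tag{3}$$

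**Theorem 4.** *For all $c_A,c_B,e_A,e_B>0$, the unstable manifolds of the five nodes of (3) form a clean network. It is robustly stable if and only if*
$$c_A+c_B>e_A+e_B\qquad\text{and}\qquad c_A^2c_B>e_A^2e_B.$$
*If either inequality is strictly reversed, the network is not Lyapunov stable.*

For example, this proves stability at $(c_A,c_B,e_A,e_B)=(1.2,\,0.7,\,1,\,0.8)$, where irregular convergence to the network was seen numerically in [11].

**Theorem 5.** *For ac-networks arising from (2) with rational $A$, deciding robust stability is coNP-complete, and deciding asymptotic stability is coNP-hard.*

So, unless P = NP, the search over subsets in Theorem 1 cannot be replaced by a polynomial-time test.

For networks with nodes off the axes I obtain, in general, only a sufficient condition (Section 7). It improves both non-axial examples of [10] and is sharp for one of them.

**Credit for the methods.** Averaging the growth rates $f_i$ is Hofbauer's method [6]. Its formulation through invariant measures is due to Schreiber [12] and to Garay and Hofbauer [4]. Part (b) is Hofbauer's repulsion test, applied in a suitably chosen face. Failure of (Un) says that $-A$ is semimonotone [13], and Lemma 9 adapts the known argument that minimally semipositive matrices are inverse-nonnegative [7]. Hardness for unrestricted matrix classes of this kind is known [14].

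The new dynamical step is an attraction argument through backward orbits. It also handles the faces whose interiors meet $Y$, and its hypothesis is complementary, up to resonance, to that of the repulsion test.

## 3. Orbits that stay near a clean network

We begin with a standard description of attractors.

**Lemma 6.** *Let $Y$ be a compact invariant set and $N$ a compact neighbourhood of it. If every point whose backward orbit stays in $N$ belongs to $Y$, then $Y$ is asymptotically stable.*

*Proof.* Let $U\subset N$ be a compact neighbourhood of $Y$. Suppose there are points $x_m\to y\in Y$ whose forward orbits leave $U$, and let $t_m$ be the first time the orbit of $x_m$ reaches $\partial U$. Invariance of $Y$ and continuity of the flow give $t_m\to\infty$.

A limit point of $\phi_{t_m}(x_m)$ then lies on $\partial U$ and has its backward orbit in $U$. So it belongs to $Y$, a contradiction. Thus $Y$ is Lyapunov stable. For $x$ near $Y$, the set $\omega(x)$ is an invariant subset of $N$, hence a subset of $Y$. ∎

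For the rest of this section, $Y$ is any clean network, not necessarily axial. For $S\subset\{1,\dots,n\}$ define
$$K_S=\operatorname{conv}\{f(\xi):\xi\in E,\ \operatorname{supp}\xi\subset S\},$$
$$K_S^+=\{v\in K_S:v_i\ge0\text{ for all }i\in S\},$$
$$T(S)=\{i\in S:v_i=0\text{ for some }v\in K_S^+\}.$$
The distance to the empty set is taken to be $+\infty$.

**Lemma 7.** *For each $\eta>0$ there are $\tau>0$, a compact neighbourhood $N$ of $Y$ and a $C^1$-neighbourhood $\mathcal U$ of $F$ with the following property. Let $\tilde F\in\mathcal U$, let $k\ge1$ be an integer, and let $x(t)$ be an $\tilde F$-orbit that stays in $N\cap\mathbb R^S_+$ for $t_0\le t\le t_0+k\tau$. Then*
$$\operatorname{dist}\Big(\frac1{k\tau}\int_{t_0}^{t_0+k\tau}\tilde f(x(t))\,dt,\ K_S\Big)<\eta.$$

*Proof.* Let $\mu$ be an invariant probability measure on $Y_S$. Every orbit in $Y$ converges backward to a node, so dominated convergence gives
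$$\int\operatorname{dist}(x,E)\,d\mu=\int\operatorname{dist}(\phi_{-t}x,E)\,d\mu\longrightarrow0\qquad(t\to\infty).$$
Hence $\mu$ is carried by the nodes in $Y_S$, and $\int f\,d\mu\in K_S$.

It follows that, for all sufficiently large $\tau$,
$$\operatorname{dist}\Big(\frac1\tau\int_0^\tau f(\phi_tx)\,dt,\ K_S\Big)<\eta\qquad\text{for all }x\in Y_S.\tag{4}$$
Indeed, if (4) failed along a sequence $\tau_m\to\infty$, the empirical measures of the offending orbit segments would accumulate at an invariant measure $\mu$ on $Y_S$ with $\int f\,d\mu\notin K_S$. Fix one $\tau$ that works for all $S$.

Suppose that no choice of $N$ and $\mathcal U$ works for $k=1$. Then, for some fixed $S$, there are counterexamples with fields $\tilde F_m\to F$ and initial points $x_m\to x\in Y_S$. Continuous dependence on the time interval $[0,\tau]$ contradicts (4). The case of general $k$ follows because the $\eta$-neighbourhood of $K_S$ is convex. ∎

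**Proposition 8.** *There are a compact neighbourhood $N$ of $Y$ and a $C^1$-neighbourhood $\mathcal U$ of $F$ with the following property. If $\tilde F\in\mathcal U$, the backward $\tilde F$-orbit of $x$ stays in $N$, and $S=\operatorname{supp}x$, then*
$$K_S^+\ne\emptyset\qquad\text{and}\qquad\alpha(x)\subset\mathbb R_+^{T(S)}.$$

*Proof.* For small enough $\eta>0$ the following implication holds for every $S$. If a vector $u$ satisfies
$$\operatorname{dist}(u,K_S)\le\eta,\qquad u_i\ge-\eta\quad(i\in S),\tag{5}$$
then $K_S^+\ne\emptyset$ and $u_i\ge\eta$ for all $i\in S\setminus T(S)$. To see this, suppose there were counterexamples with fixed $S$ and $\eta\to0$. A subsequence would converge to some $v\in K_S^+$ with $v_i\le0$ for some $i\in S\setminus T(S)$. This contradicts the definition of $T(S)$.

Take $\tau,N,\mathcal U$ from Lemma 7 for this $\eta$. Let $u^{(k)}$ be the average of $\tilde f$ along the orbit of $x$ over $[-k\tau,0]$. For $i\in S$,
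$$u^{(k)}_i=\frac{\log x_i(0)-\log x_i(-k\tau)}{k\tau}.$$
Since $N$ is bounded, $\liminf_ku_i^{(k)}\ge0$. So $u^{(k)}$ satisfies (5) for all large $k$. Therefore $K_S^+\neq\emptyset$, and for large $k$,
$$x_i(-k\tau)\le x_i(0)e^{-\eta k\tau}\qquad(i\in S\setminus T(S)).$$
As $\tilde f$ is bounded on $N$, these coordinates tend to zero as $t\to-\infty$. ∎

Both Lemma 7 and Proposition 8 remain true when $N$ and $\mathcal U$ are made smaller.

## 4. The matrix alternative

We use an elementary fact. If a square matrix $M$ satisfies $Mz\ge0\Rightarrow z\ge0$, then $M$ is invertible and $M^{-1}\ge0$. For invertibility, apply the implication to $\pm z$ with $z\in\ker M$. For the sign, apply it to the columns of $M^{-1}$.

**Lemma 9.** *Let $A$ have zero diagonal and nonzero off-diagonal entries.*

*(i) The following are equivalent: (Un); some $A_S$ has a nonnegative inverse; some system $A_Sw=\mathbf 1$ has a positive solution.*

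*(ii) Let $S$ be an inclusion-minimal critical set. Then either $A_S$ has a nonnegative inverse, or $A_S$ has corank one and positive left and right null vectors. In both cases, no two cofactors of $A_S$ have strictly opposite signs.*

*Proof.* (i) Assume (Un), and take $S$ minimal such that $A_Sw>0$ for some $w>0$. Suppose $A_Sz\ge0$ and $z\not\ge0$. Let $t>0$ be least such that $u=z+tw\ge0$. Then $u$ has a zero entry and $A_Su>0$. So $\operatorname{supp}u$ is a smaller nonempty set witnessing (Un), a contradiction. Hence $A_S^{-1}\ge0$.

If $A_S^{-1}\ge0$, then $A_S^{-1}\mathbf 1>0$, because an invertible matrix has no zero row. Finally, a positive solution of $A_Sw=\mathbf 1$ gives (Un).

(ii) Fix $w>0$ with $A_Sw\ge0$. If $|S|=2$, both off-diagonal entries are positive and $A_S^{-1}\ge0$. Let $|S|\ge3$. We claim that
$$u\ge0,\quad u\ne0,\quad A_Su\ge0\quad\Longrightarrow\quad u>0.\tag{6}$$
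If $\operatorname{supp}u$ has at least two elements, it is critical and so equals $S$. If $\operatorname{supp}u=\{j\}$, then $A_{ij}>0$ for all $i\in S\setminus\{j\}$. Since $(A_Sw)_j\ge0$, some such $i$ also has $A_{ji}>0$. Then $\{i,j\}$ is critical, contrary to minimality. This proves (6).

Now let $A_Sz\ge0$ and $z\not\ge0$, and take the least $t>0$ with $z+tw\ge0$. By (6), $z=-tw$, which forces $A_Sw=0$. So if $A_Sw\ne0$, no such $z$ exists and $A_S^{-1}\ge0$.

Suppose $A_Sw=0$. Given any $z$ with $A_Sz\ge0$, apply the last argument to $z-sw$ with $s$ large. It gives $z\in\mathbb Rw$. Thus $\ker A_S=\mathbb Rw$, and the range of $A_S$ is a hyperplane $p^\perp$ containing no nonzero nonnegative vector. Consequently $p$ has no zero entry and no two entries of opposite sign, so we may take $p>0$.

The adjugate of $A_S$ is a scalar multiple of $A_S^{-1}$ in the first case, and of $wp^{\mathsf T}$ in the second. This proves the statement on cofactors. ∎

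## 5. Proof of Theorem 1 and its corollaries

**(St) implies robust stability.** The two extreme points of a compact invariant subset of an axis are equilibria, and every equilibrium in $Y$ is a node. Hence $Y_{\{j\}}=\{\xi_j\}$ for $j\in V$. By hyperbolicity, $\xi_j$ is a simple zero of $F_j$ on its axis.

Take $N$ and $\mathcal U$ from Proposition 8. Shrink them so that, for all $\tilde F\in\mathcal U$ and $j\in V$, the continued node $\tilde\xi_j$ lies in the interior of $N$ and is the only equilibrium in $N\cap\mathbb R_+^{\{j\}}$. Let $B(\tilde F)$ be the compact set of points whose backward $\tilde F$-orbit stays in $N$.

Let $x\in B(\tilde F)$ and $S=\operatorname{supp}x$. Consider the set of probability vectors $w$ on $S\cap V$ such that
$$\sum_jw_jf_i(\xi_j)\ge0\qquad\text{for all }i\in S.$$
This set is convex, and it is nonempty by Proposition 8. By (St), each of its elements has a one-point support, since a larger support would be critical. So it consists of a single unit vector, and $K_S^+=\{f(\xi_j)\}$ for some $j\in S\cap V$.

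Hyperbolicity now gives $T(S)=\{j\}$. By Proposition 8, $\alpha(x)$ is a compact invariant subset of $N\cap\mathbb R_+^{\{j\}}$, and therefore equals $\{\tilde\xi_j\}$. We have proved
$$B(\tilde F)\subset\tilde Y.\tag{7}$$

For $\tilde F=F$, (7) shows that every point of $\partial N$ leaves $N$ in backward time. By compactness of $\partial N$, the same holds for all $\tilde F\in\mathcal U$ after shrinking $\mathcal U$. Thus $B(\tilde F)\subset\operatorname{int}N$.

The set $B(\tilde F)$ is backward invariant by definition. It is also forward invariant, since a first point of $\partial N$ on a forward orbit starting in it would belong to it. Every point of $\tilde Y$ has a backward iterate in $B(\tilde F)$, so (7) is an equality. Hence $\tilde Y$ is compact, and it is asymptotically stable by Lemma 6.

**Proof of (b).** By Lemma 9(i), choose $S$ with $A_S^{-1}\ge0$, and put $p^{\mathsf T}=\mathbf 1^{\mathsf T}A_S^{-1}\ge0$. Then $\sum_{i\in S}p_iv_i=1$ for every $v\in K_S$. Apply Lemma 7 with $\eta=1/(2\sum p_i)$. If a forward orbit with support exactly $S$ stayed in $N$, then
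$$\sum_{i\in S}p_i\log x_i(k\tau)\ \ge\ \sum_{i\in S}p_i\log x_i(0)+\frac{k\tau}2\longrightarrow\infty.$$
This is impossible, as $N$ is bounded. So every point of $N$ with support $S$ leaves $N$. Such points accumulate at $\xi_j$ for each $j\in S$, so $Y$ is not Lyapunov stable.

**Robust stability implies (St).** Suppose $S$ is critical. For small $\varepsilon>0$ put
$$\tilde F_i=F_i+\varepsilon\chi(x)\,x_i\sum_{l\ne i}x_l^2,$$
where $\chi$ is a smooth radial cut-off equal to $1$ near $Y$. The nodes do not move, and every off-diagonal entry of $A$ strictly increases. So the new matrix satisfies (Un). By (b), $\tilde Y$ is either noncompact or unstable.

This perturbation is smooth and $\mathbb Z_2^n$-equivariant. So (a) also holds when robustness is understood within smooth equivariant systems.

**Proof of (c).** If (St) fails and $A$ is not resonant, Lemma 9(ii) gives a principal submatrix with nonnegative inverse, so (Un) holds. The equivalences follow from (a), (b) and Lemma 9(i). ∎

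**Proof of Corollary 2.** On a directed 2-cycle the two products would be equal. So there are no 2-cycles, and $c_{jk}>0$ on every edge.

Give the edge $j\to k$ the length $\log(c_{jk}/e_{jk})-\delta$, with $\delta>0$ so small that all directed cycles have positive length. Let $\pi_k$ be the least length of a directed walk ending at $k$, allowing the empty walk. Then $\pi_k<\pi_j+\log(c_{jk}/e_{jk})$ on every edge. With $d_k=\exp\pi_k$, this reads
$$d_kA_{kj}+d_jA_{jk}<0.$$
The same inequality holds for nonadjacent $j\ne k$, where both entries are negative. So for $|S|\ge2$ and $w>0$,
$$\sum_{j\in S}d_jw_j(A_Sw)_j=\sum_{\substack{j,k\in S\\ j<k}}(d_jA_{jk}+d_kA_{kj})w_jw_k<0.$$
Hence no set is critical. ∎

**Proof of Corollary 3.** For $x$ with support $S\subset V$, put $w_j=b_{jj}x_j/r_j$, so that $H(x)=\sum w_j$. Since $A_{ij}=r_i-b_{ij}r_j/b_{jj}$, the point $x$ is an equilibrium exactly when
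$$A_Sw=(H(x)-1)\,r_S.$$
So an equilibrium with $|S|\ge2$ and $H\ge1$ makes $S$ critical.

Conversely, suppose (St) fails. Lemma 9(ii) gives a set $S$ with $|S|\geq2$, a vector $u>0$ and a number $c\ge0$ such that $A_Su=c\,r_S$ and $\sum u_j=1$. Since $A_{ij}<r_i$, we have $c<1$. Then $w=u/(1-c)$ gives an equilibrium with $H=1/(1-c)\ge1$. ∎

**The resonant case.** For $n=3$, put $X=\sum x_i$, $y=x/X$ and $g_i=y_{i-1}-y_{i+1}+\mu y_{i-1}y_{i+1}$. Near the simplex $\{X=1\}$, let $f_i=1-X+g_i-\sum_ly_lg_l$. Then $\dot X=X(1-X)$. The boundary of the simplex is an axial clean network, and its eigenvalues do not depend on $\mu$. Moreover,
$$\frac d{dt}\log(y_1y_2y_3)=\mu\,(y_1y_2+y_2y_3+y_3y_1-9y_1y_2y_3).$$
The bracket is positive in the open simplex except at its centre. So the network is asymptotically stable for $\mu<0$ and unstable for $\mu>0$. Thus no criterion in terms of eigenvalues can decide asymptotic stability in all resonant cases.

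## 6. Applications to the model system

Call a set $\sigma$ of indices *transitive* if it can be ordered so that, within $\sigma$, we have $A_{il}>0$ for $l<i$ and $A_{il}<0$ for $l>i$.

**Lemma 10.** *Let $A$ have zero diagonal and nonzero off-diagonal entries. Suppose each set $\sigma_j=\{j\}\cup\{i:j\to i\}$ is transitive. Then, in system (2), the set $Y=\bigcup_jW^u(\xi_j)$ is compact, and every orbit in it converges to a node in both time directions.*

*Proof.* The nodes are hyperbolic, with radial eigenvalue $-1$. If $A_{ij}<0$, a positive coordinate $x_i$ grows in backward time near $\xi_j$. Hence $W^u(\xi_j)\subset\mathbb R_+^{\sigma_j}$.

Fix $\sigma=\sigma_j$ with its order. Put $C=\max|A_{il}|$ and define recursively $M_i=2+C\sum_{l<i}M_l$. For small $\delta>0$, the set
$$Q=\Big\{x\in\mathbb R^\sigma_+:\ \sum_i x_i\ge\delta,\ \ x_i\le M_i\text{ for all }i\in\sigma\Big\}$$
is forward invariant. Indeed, $f_i\le-1$ where $x_i=M_i$, and all $f_i$ are positive where $\sum x_i=\delta$. Also, $Q$ is a neighbourhood of $\xi_j$ in the face. So its maximal invariant subset $Z_j$ is compact and contains $W^u(\xi_j)$.

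Let $x\in Z_j$, let $L$ be $\alpha(x)$ or $\omega(x)$, and let $T$ be the union of the supports of the points of $L$. Suppose $|T|\ge2$, with first element $a$ and last element $b$. Then $A_{bl}-A_{al}>0$ for all $l\in T$, so $f_b-f_a>0$ on $L$.

The difference $f_b-f_a$ is the time derivative of $\log(x_b/x_a)$. If $L=\omega(x)$, it follows that $x_a\to0$ as $t\to\infty$. If $L=\alpha(x)$, it follows that $x_b\to0$ as $t\to-\infty$. Both contradict the definition of $T$. So $L$ lies on one positive axis and is a node. Therefore $Y=\bigcup_jZ_j$, and the lemma follows. ∎

In this situation every edge is realised by a connection in a coordinate plane. Every connection is of saddle–sink type in the face it spans. So if the graph is strongly connected, $Y$ is a robust heteroclinic network. If also $|\sigma_j|\le3$ for all $j$, it is an ac-network in the variables $\zeta_i=\sqrt{x_i}$.

The graphs $j\to j+1,\dots,j+d$ on $\mathbb Z/n$, with $n>2d$, give examples with unstable manifolds of any dimension $d$.

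We will use the following observation twice. Every element of a critical set has an incoming edge from within that set. Hence **a critical set contains a directed cycle**.

### Proof of Theorem 4

The edges are $j\to j+1$ and $j\to j+3$. The set $\sigma_j$ is transitive in the order $j,\,j+3,\,j+1$, so Lemma 10 applies. Write $a=c_A$, $b=c_B$, $e=e_A$, $g=e_B$. There are no 2-cycles, so a critical set has three, four or five elements.

*Three elements.* The directed triangles are the rotations of $\{1,2,3\}$. For this set, $A_Sw\ge0$ reads
$$gw_3\ge aw_2,\qquad ew_1\ge aw_3,\qquad ew_2\ge bw_1.$$
A positive solution exists exactly when $e^2g\ge a^2b$. All three inequalities can be made strict when $e^2g>a^2b$.

*Five elements.* All row sums and column sums of $A$ equal $e+g-a-b$. So the full set is critical exactly when $e+g\ge a+b$. If this inequality is strict, then $A\mathbf 1>0$.

By Theorem 1, these two cases prove necessity and the instability statement. It remains to assume
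$$a+b>e+g,\qquad a^2b>e^2g,$$
and to exclude critical sets with four elements.

*Four elements.* Such a set would be a minimal critical set. By symmetry we may take $S=\{1,2,3,4\}$, and by scaling $A$ we may take $g=1$. Then
$$A_S=\begin{pmatrix}0&-a&1&-b\\ e&0&-a&1\\ -b&e&0&-a\\ 1&-b&e&0\end{pmatrix}.$$
Three of its cofactors are
$$C_{11}=e^2-a^2b,\qquad C_{41}=a^3-e(1-ab),\qquad C_{13}=b^2-e(1+ab).$$
Since $C_{11}<0$, Lemma 9(ii) gives $C_{41}\le0$ and $C_{13}\le0$. In particular, $1-ab>0$. Put $s=a+b-1$, so that $s>e>0$. Then
$$P_1:=a^3-s(1-ab)<0,\qquad P_2:=b^2-s(1+ab)<0.$$
With $q=a^2+a-1$, direct expansion gives
$$P_1=sq+a(1-b)^2,\qquad P_2=-bq+(1-a)(1-b)^2.$$
The first identity forces $q<0$, and hence $a<1$. The second then gives $P_2>0$, a contradiction. So (St) holds. ∎

### Proof of Theorem 5

By Theorem 1(a), a critical set $S$ certifies that robust stability fails. It can be checked in polynomial time through the linear programme $w\ge\mathbf 1$, $A_Sw\ge0$. So robust stability is in coNP.

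For hardness we reduce from Independent Set. Let $G$ be a simple graph on $\{1,\dots,m\}$, with adjacency written $\sim$, and let $1\le k\le m$. Use the $2m+3$ indices
$$o_1,\ o_2,\ o_3,\ h_1,\dots,h_m,\ u_1,\dots,u_m,$$
and set $h_{m+1}=o_1$. Write $v=w_{o_2}$, $z_i=w_{h_i}$ and $y_i=w_{u_i}$ for $1\le i\le m$. Define a matrix $A^0$ by
$$\begin{aligned}
(A^0w)_{o_2}&=w_{o_1},\\
(A^0w)_{o_3}&=\big(2m-k+\tfrac12\big)v-\sum_{i=1}^m(2z_i+y_i),\\
(A^0w)_{h_1}&=w_{o_3},\\
(A^0w)_{h_{i+1}}&=z_i+y_i-v&&(1\le i\le m),\\
(A^0w)_{u_i}&=z_i-4m^2\sum_{j\sim i}y_j&&(1\le i\le m).
\end{aligned}$$
Its diagonal is zero. Obtain $A$ by replacing every zero off-diagonal entry with $-1/(50m^2)$.

The graph of $A$ is the cycle $o_1\to o_2\to o_3\to h_1\to\dots\to h_m\to o_1$, together with the detours $h_i\to u_i\to h_{i+1}$. By Lemma 10 it gives an ac-network.

*If $G$ has an independent set $I$ of size $k$, then (Un) holds.* Let $\gamma=1/(8m)$. Give $o_1,o_2,o_3$ weight $1$. Put $(y_i,z_i)=(1,\gamma)$ for $i\in I$, and $(y_i,z_i)=(0,1+\gamma)$ otherwise.

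On the support of $w$, each entry of $A^0w$ equals $1$, $\frac14$ or $\gamma$. The total weight is less than $5m$. So passing from $A^0$ to $A$ lowers each entry by less than $1/(10m)<\gamma$. Hence $Aw>0$ on the support of $w$.

*If (St) fails, then $G$ has an independent set of size $k$.* Let $S$ be critical, with witness $w$ extended by zero. Then also $A^0w\ge0$ on $S$. Since $S$ contains a directed cycle, it contains $o_1,o_2,o_3$ and every $h_i$. Normalise so that $v=1$. The rows $h_{i+1}$ and $o_3$ give
$$z_i+y_i\ge1,\qquad\sum_iz_i\le m-k+\tfrac12<m.$$

Let $I=\{i:y_i\ge1/(4m)\}$. If $i,j\in I$ were adjacent, row $u_i$ would give $z_i\ge m$, which is impossible. So $I$ is independent. For $i\notin I$ we have $z_i>1-1/(4m)$, and therefore
$$m-|I|-\tfrac14\le\sum_iz_i\le m-k+\tfrac12.$$
Thus $|I|\ge k$.

So the network is not Lyapunov stable if $G$ has an independent set of size $k$, and is robustly stable otherwise. This proves both hardness statements. ∎

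## 7. Nodes off the axes

Proposition 8 does not require axial nodes. It yields the following face-by-face version of Hofbauer's attraction test.

**Theorem 11.** *Let $Y$ be a clean network in which every orbit also converges to a node in forward time. Suppose that, for every $S$, the set $Y_{T(S)}$ contains no heteroclinic or homoclinic cycle. Then $Y$ is asymptotically stable.*

*In particular, $Y$ is asymptotically stable if $K_S^+=\emptyset$ whenever $Y_S$ contains a cycle.*

*Proof.* We use three standard facts about internally chain transitive sets; see [5].

- The $\alpha$-limit set of a bounded orbit is internally chain transitive.
- A Hausdorff limit of compact internally chain transitive sets of a given flow is internally chain transitive.
- If a compact internally chain transitive set consists of finitely many hyperbolic equilibria and connections between them, and contains no cycle, then it is a single equilibrium.

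Suppose $Y$ is not asymptotically stable. By Lemma 6, there are points $x_m\notin Y$ whose backward orbits stay within $1/m$ of $Y$. After passing to a subsequence, they have a common support $S$, and $\alpha(x_m)$ converges to a compact set $L$ in the Hausdorff metric.

Proposition 8 gives $L\subset Y_{T(S)}$. By the three facts, $L$ is a single node $\xi$. A hyperbolic equilibrium is an isolated invariant set, so $\alpha(x_m)=\{\xi\}$ for large $m$. Then $x_m\in W^u(\xi)\subset Y$, a contradiction.

The last assertion follows because $T(S)\subset S$, and $T(S)=\emptyset$ when $K_S^+=\emptyset$. ∎

Consider Examples 3 and 4 of [10]. They have axial nodes $\xi_1,\dots,\xi_4$ in $\mathbb R^4_+$ and a node $\xi_5$ with support $\{3,4\}$. The connections are
$$1\to2,\qquad 2\to3,4,5,\qquad 5\to3,4,\qquad 3,4\to1,$$
together with $5\to1$ in Example 4.

Write $\lambda_{ji}=f_i(\xi_j)$. The positive values are $\lambda_{12},\lambda_{23},\lambda_{24},\lambda_{31},\lambda_{41}$ and, in Example 4 only, $\lambda_{51}$. Put
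$$R_k=\frac{|\lambda_{1k}\lambda_{21}|}{\lambda_{12}\lambda_{2k}}\quad(k=3,4),\qquad\theta_l=\frac{\lambda_{l1}}{|\lambda_{l2}|}\quad(l=3,4,5).$$

**Corollary 12.** *Each of these two networks is asymptotically stable if*
$$R_3>\theta_3,\qquad R_4>\theta_4,\qquad\max(R_3,R_4)>\theta_5.$$
*It is not Lyapunov stable if $R_3<\theta_3$ or $R_4<\theta_4$.*

*Proof.* If $Y_S$ contains a cycle, then $S\supset\{1,2\}$ and $S$ meets $\{3,4\}$. Choose $k\in S\cap\{3,4\}$ with $R_k$ largest. Then $R_k>\theta_l$ for every node $\xi_l\in Y_S$ with $l\ge3$.

Choose $p_2>0$ above these $\theta_l$ and below $R_k$. We can then choose $p_k$ with
$$p_2\lambda_{12}/|\lambda_{1k}|<p_k<|\lambda_{21}|/\lambda_{2k}.$$
The function $f_1+p_2f_2+p_kf_k$ is negative at $\xi_1$ and $\xi_2$ by the choice of $p_k$. At the other nodes $\xi_l$ of $Y_S$ it is at most $\lambda_{l1}-p_2|\lambda_{l2}|<0$. Hence $K_S^+=\emptyset$, and Theorem 11 applies.

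If $R_k<\theta_k$, then the three-cycle $Y_{\{1,2,k\}}$ is an axial clean network in its own face and satisfies (Un). Theorem 1(b), applied in that face, gives instability. ∎

The conditions in [10] require at least $\min(R_3,R_4)>\max_l\theta_l$, so Corollary 12 improves both examples. In Example 3 we have $\theta_5<0$, so there the corollary is sharp apart from the equality cases.

## References

1. V. S. Afraimovich, G. Moses, T. Young, *Two dimensional heteroclinic attractor in the generalized Lotka–Volterra system*, Nonlinearity 29 (2016); arXiv:1509.04570.
2. W. Brannath, *Heteroclinic networks on the tetrahedron*, Nonlinearity 7 (1994).
3. S. B. S. D. Castro, A. Ferreira, L. Garrido-da-Silva, I. S. Labouriau, *Stability of cycles in a game of Rock-Scissors-Paper-Lizard-Spock*, SIAM J. Appl. Dyn. Syst. 21 (2022); arXiv:2107.09383.
4. B. M. Garay, J. Hofbauer, *Robust permanence for ecological differential equations, minimax, and discretizations*, SIAM J. Math. Anal. 34 (2003).
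5. M. W. Hirsch, H. L. Smith, X.-Q. Zhao, *Chain transitivity, attractivity, and strong repellors for semidynamical systems*, J. Dynam. Differential Equations 13 (2001).
6. J. Hofbauer, *Heteroclinic cycles in ecological differential equations*, Tatra Mt. Math. Publ. 4 (1994), 105–116.
7. C. R. Johnson, M. K. Kerr, D. P. Stanford, *Semipositivity of matrices*, Linear Multilinear Algebra 37 (1994).
8. M. Krupa, I. Melbourne, *Asymptotic stability of heteroclinic cycles in systems with symmetry*, Ergodic Theory Dynam. Systems 15 (1995); Part II, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004).
9. O. Podvigina, *Stability and bifurcations of heteroclinic cycles of type Z*, Nonlinearity 25 (2012); arXiv:1108.4204.
10. O. Podvigina, S. B. S. D. Castro, I. S. Labouriau, *Asymptotic stability of robust heteroclinic networks*, Nonlinearity 33 (2020); arXiv:1905.06419.
11. C. M. Postlethwaite, A. M. Rucklidge, *Stability of cycling behaviour near a heteroclinic network model of Rock–Paper–Scissors–Lizard–Spock*, Nonlinearity 35 (2022); arXiv:2010.10666.
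12. S. J. Schreiber, *Criteria for $C^r$ robust permanence*, J. Differential Equations 162 (2000).
13. M. J. Tsatsomeros, M. Wendler, *Semimonotone matrices*, Linear Algebra Appl. 578 (2019), 207–224.
14. P. Tseng, *Co-NP-completeness of some matrix classification problems*, Math. Program. 88 (2000).
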